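\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\acore}{\alpha_{\mathrm{core}}}
\newcommand{\aplus}{\alpha_{\mathrm{core+}}}
\newcommand{\aejr}{\alpha_{\mathrm{EJR}}}
\allowdisplaybreaks

\title{The Core in Online Approval Committee Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee of size $k$ is elected by approval voting, and each candidate must be accepted or rejected on arrival. It is known that extended justified representation (EJR) can then be approximated within the harmonic number $\H(k)$, and that this is optimal to first order. We strengthen this in two ways. (1) We give a polynomial-time online rule that approximates the core, and even core+, within a factor below $\H(k)$. (2) For every $k$ we determine exactly which factors are achievable for EJR, for the core, and for core+. The first two thresholds are $\ln k-\ln\ln k+\gamma+o(1)$, and the third is $\ln k+\gamma-1+o(1)$. For EJR and the core, randomization gains at most an additive constant.
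\end{abstract}

\section{Introduction}

Consider a jury that has $k$ positions to fill and meets the applicants one by one. After each interview the jurors say whether they approve of the applicant, who must be hired or turned down on the spot. The jury would like the resulting team to reflect the opinions of its members proportionally, whoever applies later.

This model is due to \citet{do}. They relax proportionality by a factor $\alpha$: a group may claim $\ell$ seats only if it contains at least $\alpha\ell n/k$ of the $n$ voters. Their main result is that \emph{extended justified representation} (EJR) can be guaranteed online with $\alpha=\H(k)$, and that for fixed $\epsilon>0$ and large $k$ it cannot be guaranteed with $\alpha=(1-\epsilon)\H(k)$. They also give a polynomial-time rule with a factor of order $(\ln k/\ln\ln k)^2$.

EJR protects only groups that agree on all the candidates they claim. The \emph{core} protects every group that could spend its share of the seats in a way that all its members prefer. Offline, the core was recently shown to be nonempty by \citet{bgp}, through a still stronger axiom called \emph{core+}. Their algorithm repeatedly swaps committee members, which an online rule cannot do. We ask how much of these guarantees survives online, and we answer the question exactly.

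First, we show that an online rule can guarantee the $\alpha$-core if and only if $\alpha$ exceeds
\begin{equation}\label{eq:acore}
\acore(k)=\max_{L\in\{1,2,\dots\}}\ \min\left\{\frac kL,\ \frac{k\,\H(L)}{k+1}\right\},
\end{equation}
and $\alpha$-core+ if and only if $\alpha$ exceeds
\begin{equation}\label{eq:aplus}
\aplus(k)=k\Big/\int_0^1\prod_{j=1}^k\Big(1+\frac{\theta}{j}\Big)\,d\theta .
\end{equation}
Both numbers are smaller than $\H(k)$ for every $k$, and both guarantees come from one polynomial-time rule with different parameters. The same rule can also protect groups that claim $\ell$ seats with a factor of $2\H(\ell)^2$, however large $k$ is.

Second, we find the exact threshold $\aejr(k)$ for EJR. It can be strictly below $\acore(k)$ (see Table~\ref{tab}), but the difference is only $O(\ln^2k/k)$. Thus, in an online election the core costs almost nothing beyond EJR, whereas core+ costs an additional $\ln\ln k-1+o(1)$. We also prove that randomization, even with a very small probability of success, lowers the factors for EJR and the core by at most a constant.

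\begin{table}[t]
\centering
\begin{tabular}{lcccl}
\toprule
 & $k=3$ & $k=5$ & $k=10$ & $k\to\infty$, up to $o(1)$\\
\midrule
$\H(k)$, for EJR \citep{do} & 1.833 & 2.283 & 2.929 & $\ln k+\gamma$\\
\midrule
$\aplus(k)$ (Theorem~\ref{thm:plus}) & 1.309 & 1.683 & 2.246 & $\ln k+\gamma-1$\\
$\acore(k)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}) & 1.125 & 1.528 & 2 & $\ln k-\ln\ln k+\gamma$\\
$\aejr(k)$ (Theorem~\ref{thm:ejr}) & 1 & 1.429 & 2 & $\ln k-\ln\ln k+\gamma$\\
\bottomrule
\end{tabular}
\caption{The earlier guarantee and the exact thresholds. Here $\gamma$ is Euler's constant.}\label{tab}
\end{table}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:core} treats the core and core+, and Section~\ref{sec:ejr} treats EJR and randomized rules. Section~\ref{sec:concl} lists what remains open.

\section{Related Work}\label{sec:related}

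\paragraph{Online committee elections}
The closest work is that of \citet{do}. We reuse two of their ideas: charging a voter in proportion to $1/j$ for her $j$-th representative, and forcing a rule to serve small groups before large ones appear. \citet{pp} extend the model to cardinal ballots and show that EJR then has no reasonable approximation. \citet{dong} maintain proportional committees while candidates join or leave, but their committees may be revised. \citet{banerjee} obtain logarithmic guarantees of proportional fairness for divisible public goods that arrive online. We are not aware of an earlier core guarantee for irrevocable choices of indivisible candidates.

\paragraph{The core and payment systems}
EJR and the core of a committee election were introduced by \citet{aziz}. \citet{jiang} approximate the core offline within a constant factor, in the same group-size sense as here. \citet{bgp} prove that a core+ committee exists and can be computed in polynomial time. They characterize core+ by payment systems, and show it to be equivalent to the frugal Lindahl priceability of \citet{golz}. They also observe that the payments $1/(u+1)$ associated with Proportional Approval Voting fail to certify the core only because winners may be overpaid; see also \citet{casey}. We use their certificate, and our contribution on this side is a way of building it online. Finally, \citet{brill} introduce EJR+ and show that a greedy rule can test it one candidate at a time. Their observation is what makes the rule in Section~\ref{sec:ejrexact} polynomial; what is new there is the exact analysis.

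\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$, $y^+=\max\{y,0\}$, and $\H(t)=\sum_{j=1}^t1/j$, with $\H(0)=0$.

An \emph{election} has a set $N$ of $n$ voters, a sequence $C$ of $m$ candidates, and a committee size $k\le m$. Voter $i$ approves a set $A(i)\subseteq C$, and $N(c)$ is the set of voters who approve $c$. The \emph{utility} of $i$ from $W\subseteq C$ is $u_i(W)=|A(i)\cap W|$. An \emph{online rule} knows $n$, $m$ and $k$. It learns $N(c)$ when $c$ arrives, and it then accepts or rejects $c$ for good. It must accept $k$ candidates in total. Rules are deterministic except in Section~\ref{sec:random}.

Given $\alpha>0$, we write throughout
\[
q=\frac{\alpha n}{k}\qquad\text{and}\qquad x=\frac k\alpha=\frac nq .
\]
So $q$ is the \emph{quota} of voters needed to claim one seat, and the electorate consists of $x$ quotas.

\begin{definition}[EJR and EJR+]
A set $W$ satisfies \emph{$\alpha$-EJR} if there are no integer $\ell\ge1$ and group $S\subseteq N$ such that $|S|\ge\ell q$, $u_i(W)<\ell$ for all $i\in S$, and $|\bigcap_{i\in S}A(i)|\ge\ell$. We obtain \emph{$\alpha$-EJR+} by replacing the last condition with $\bigcap_{i\in S}A(i)\not\subseteq W$.
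\end{definition}

\begin{definition}[Core]
A group $S\subseteq N$ \emph{blocks} $W$ with a nonempty set $T\subseteq C$ if $|S|\ge q|T|$ and $u_i(T)>u_i(W)$ for all $i\in S$. A set $W$ is in the \emph{$\alpha$-core} if no group blocks it.
\end{definition}

The next definition is the payment form of core+ \citep{bgp}, taken with quota $q$.

\begin{definition}[Core+]
A set $W$ satisfies \emph{$\alpha$-core+} if there are numbers $r_i\ge0$ for $i\in N$, and $p_{ic}\ge0$ for $c\in A(i)\cap W$, such that
\begin{itemize}
\item[(P1)] $r_i+\sum_{c\in A(i)\cap W}p_{ic}=1$ for each voter $i$;
\item[(P2)] $p_{ic}\le r_i$ for each voter $i$ and each $c\in A(i)\cap W$;
\item[(P3)] $\sum_{i\in N(c)}r_i<q$ for each $c\notin W$;
\item[(P4)] $\sum_{i\in N(c)}p_{ic}\le q$ for each $c\in W$.
\end{itemize}
\end{definition}

For each $\alpha$, core+ implies the core (the argument is recalled in Lemma~\ref{lem:cert}), and each of the core and EJR+ implies EJR. A rule satisfies an axiom if all its outputs do.

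All four axioms are preserved when $\alpha$ increases and when candidates are added to $W$; for core+, give the new members zero payments. It therefore suffices to design procedures that accept \emph{at most} $k$ candidates. To obtain a rule, follow the procedure until the number of undecided candidates equals the number of empty seats, and accept everyone from then on. The resulting committee contains all the candidates that the procedure would have accepted. In statements about running time, $\alpha$ is rational and is part of the input.

\paragraph{Adversaries}
In the lower bounds $x$ is rational, and we picture the electorate as the interval $[0,x)$, so that a set of measure $1$ is one quota. An adversary chooses the supporters of each candidate after seeing the earlier decisions. Our adversaries present boundedly many candidates and use only finite unions of half-open intervals with rational endpoints. Hence the endpoints occurring in all possible plays have a common denominator $D$. Cutting $[0,x)$ into $n=xD$ equal pieces turns each play into an ordinary election with $q=D$. We fix $m$ large enough for every play. The adversary may \emph{stop} at any time, which means that nobody approves the remaining candidates.

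\section{Core Stability}\label{sec:core}

We first describe our rule and its two basic properties. We then choose its parameters for each axiom and show that the resulting guarantees cannot be improved.

\subsection{The Harmonic Budgeting Rule}

The Harmonic Budgeting Rule (HBR) has a price $q>0$ and weights $b_1\ge b_2\ge\dots\ge0$. Each voter $i$ is represented by her own unit interval $I_i$. Every point of this interval has a \emph{counter}, initially $0$. A point with counter $a$ makes the \emph{offer} $b_{a+1}/(a+1)$. The total offer of a set of points is the integral of the offers over this set.

When a candidate $c$ arrives, we compute the total offer of $\bigcup_{i\in N(c)}I_i$. If it is below $q$, we reject $c$. Otherwise we accept $c$ and choose a subset of these points whose total offer is exactly $q$. The chosen points are the \emph{sponsors} of $c$. They pay their offers, and their counters increase by one. All other counters stay as they are, including those of the remaining supporters' points. This is how the rule avoids overpaying for popular candidates.

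To run HBR it is enough to store, for each voter $i$ and each $a$, the measure of the points of $I_i$ with counter $a$. We choose sponsors by taking these classes in a fixed order, the last one only in part. Suppose that the parameters are rational and at most $k$ candidates are accepted. Each acceptance multiplies a common denominator of the stored measures by at most $(k+1)!$ times the product of the nonzero numerators and the denominators of $q,b_1,\dots,b_{k+1}$. So HBR runs in polynomial time.

\begin{lemma}\label{lem:count}
HBR accepts at most $\frac nq\sum_{j\ge1}b_j/j$ candidates.
\end{lemma}
\begin{proof}
The $j$-th payment of a point is $b_j/j$. The points have total measure $n$, and each accepted candidate receives $q$.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $W$ be the set accepted by HBR. If $T\ne\emptyset$ and $u_i(T)>u_i(W)$ for all $i\in S$, then $|S|\,b_{|T|}<q|T|$. If all weights equal $1$, then $W$ admits numbers satisfying (P1)--(P4).
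\end{lemma}
\begin{proof}
Let $r_i$ be the total \emph{final} offer of $I_i$. Let $p_{ic}$ be the total final offer of the points of $I_i$ that sponsored $c$. Then (P2) is immediate. Offers never increase, so (P3) follows from the rejection test and (P4) from the choice of sponsors.

A point $z\in I_i$ with final counter $a(z)$ has sponsored $a(z)\le u_i(W)$ candidates. Its final offer is counted once for each of them and once in $r_i$. Therefore
\begin{equation}\label{eq:budget}
r_i+\sum_{c\in A(i)\cap W}p_{ic}=\int_{I_i}b_{a(z)+1}\,dz\ \ge\ b_{u_i(W)+1}.
\end{equation}
With unit weights, the equality is (P1).

The rest is the argument of \citet{bgp} that core+ implies the core. We may assume $S\neq\emptyset$, so that $T\not\subseteq W$. A voter $i\in S$ approves more candidates in $T\setminus W$ than in $W\setminus T$, and $u_i(W)+1\le|T|$. By (P2) and \eqref{eq:budget},
\[
\sum_{c\in A(i)\cap T\cap W}p_{ic}+\sum_{c\in A(i)\cap(T\setminus W)}r_i\ \ge\ r_i+\sum_{c\in A(i)\cap W}p_{ic}\ \ge\ b_{|T|}.
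\]
Sum this over $i\in S$. On the left, each $c\in T\cap W$ collects at most $q$ by (P4), and each $c\in T\setminus W$ collects less than $q$ by (P3).
\end{proof}

\subsection{An Online Algorithm with the Optimal Core Guarantee}

By \eqref{eq:acore}, we have $\alpha\le\acore(k)$ exactly when some positive integer $L\le x$ satisfies $x\H(L)\ge k+1$. In other words,
\begin{equation}\label{eq:equiv}
\alpha>\acore(k)\quad\Longleftrightarrow\quad x\,\H(\lfloor x\rfloor)<k+1 .
\end{equation}

\begin{theorem}\label{thm:upper}
For each $k$ and each $\alpha>\acore(k)$, there is a polynomial-time online rule whose committees are in the $\alpha$-core.
\end{theorem}
\begin{proof}
Let $L=\lfloor x\rfloor$. Run HBR with price $q$, with $b_j=1$ for $j\le L$, and with $b_j=0$ for $j>L$. By Lemma~\ref{lem:count} and \eqref{eq:equiv}, it accepts at most $k$ candidates. Suppose that $S$ blocks the outcome with $T$. Then $q|T|\le|S|\le n$, so $|T|\le L$ and $b_{|T|}=1$. Lemma~\ref{lem:cert} gives $|S|<q|T|$, a contradiction.
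\end{proof}

To match this bound for every $k$, an adversary must force $\lfloor x\H(\lfloor x\rfloor)\rfloor$ acceptances and lose nothing to rounding. It does so with groups whose members have different utilities, as in the following example.

\begin{example}
Let $k=3$, $n=8$ and $\alpha=9/8$, so that $q=3$. We identify candidates with their sets of supporters. The candidate $\{1,2,3\}$ must be accepted. So must one of $\{1,2,4,5\}$ and $\{1,2,6,7\}$, since otherwise their six supporters block with these two candidates. The adversary moves on as soon as one is accepted, and by symmetry we assume it is the first. Next, $\{6,7,8\}$ must be accepted. Now the six voters $3,\dots,8$ have utility $1$, so one of two copies of $\{3,\dots,8\}$ must be accepted as well. This takes four seats.
\end{example}

\begin{lemma}\label{lem:force}
Let $S_1,\dots,S_t\subseteq[0,x)$ be disjoint sets of total measure $t$. Suppose that each voter in $S_j$ approves at most $j-1$ of the candidates accepted so far. Against a rule that satisfies the $\alpha$-core, the adversary can present at most $t$ candidates so that exactly one is accepted. This candidate is approved by a $j/t$ fraction of $S_j$ for each $j$, and by nobody else. If only $S_t$ is nonempty, it is enough that the rule satisfies $\alpha$-EJR.
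\end{lemma}
\begin{proof}
Split each $S_j$ into $t$ parts of equal measure, indexed modulo $t$. For $s\in[t]$, let candidate $d_s$ be approved by parts $s,s+1,\dots,s+j-1$ of $S_j$, for every $j$. Present $d_1,d_2,\dots$ until one is accepted. If all $t$ are rejected, stop. Each voter in $S_j$ approves exactly $j$ of them, so $\bigcup_jS_j$ blocks the final committee with $\{d_1,\dots,d_t\}$. If only $S_t$ is nonempty, then its members approve all $t$ candidates, and $\alpha$-EJR is violated too.
\end{proof}

\begin{theorem}\label{thm:lower}
For each $k$ and each $\alpha\le\acore(k)$, no online rule satisfies the $\alpha$-core.
\end{theorem}
\begin{proof}
We may assume $\alpha=\acore(k)$, so that $x$ is rational. Let $L=\lfloor x\rfloor$ and $K=\lfloor x\H(L)\rfloor$. By \eqref{eq:equiv} we have $K\ge k+1$, and clearly $K\ge L\ge1$. We force a rule that satisfies the $\alpha$-core to accept $K$ candidates, which is a contradiction.

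The adversary gives each voter an integer \emph{label}, which is an upper bound on her current utility. For $h\in[1,x]$, we say that the labels have \emph{profile} $h$ if, for every $j\ge0$, the voters with label at least $j$ have measure $(x-jh)^+$. The voters with label exactly $j-1$ then have measure
\begin{equation}\label{eq:level}
\min\{h,\ (x-(j-1)h)^+\}.
\end{equation}
Define
\[
\Phi(h)=\sum_{j\ge1}\Big(\frac xj-h\Big)^+ .
\]
On $[1,x]$ this function is continuous, piecewise linear and strictly decreasing, with $\Phi(x)=0$ and $\Phi(1)=x\H(L)-L$. Hence there are rational numbers $h_0>h_1>\dots>h_{K-L}=1$ in $[1,x]$ with $\Phi(h_s)=x\H(L)-K+s$. Initially, voter $y\in[0,x)$ gets the label $\lfloor y/h_0\rfloor$, which gives profile $h_0$.

\medskip\noindent\emph{First phase.}
We show how to pass from profile $h=h_s$ to profile $h'=h_{s+1}$ while forcing one acceptance. Let $\delta=h-h'$, let $t$ be the largest integer with $x/t>h'$, and put
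\[
g_j=\Big(\frac xj-h'\Big)^+-\Big(\frac xj-h\Big)^+=\Big(\min\Big\{\frac xj,h\Big\}-h'\Big)^+ .
\]
Then $g_1\ge\dots\ge g_t>0$, $g_j=0$ for $j>t$, and $\sum_jg_j=\Phi(h')-\Phi(h)=1$.

If $t\ge2$, then $x/(t-1)\ge h$. Indeed, otherwise
\[
1\ge(t-1)g_{t-1}=(t-1)\Big(\frac{x}{t-1}-h'\Big)>(t-1)\Big(\frac x{t-1}-\frac xt\Big)=\frac xt>h'\ge1 .
\]
Consequently $g_j=\delta$ for all $j<t$, and $(t-1)\delta\le1$.

We claim that, for each $j\in[t]$, the voters with label $j-1$ have measure at least $tg_j$. For $j<t$ we have $x\ge jh$, so by \eqref{eq:level} this measure is $h$, and
\[
tg_j=(t-1)\delta+\delta\le1+\delta\le h'+\delta=h .
\]
For $j=t$, we have $tg_t\le\sum_jg_j=1\le h$, and also
\[
tg_t\le x-th'=x-(t-1)h+(t-1)\delta-h'\le x-(t-1)h .
\]
By \eqref{eq:level}, this proves the claim.

Choose a set $S_j$ of measure $tg_j$ among the voters with label $j-1$. These sets have total measure $t$. By Lemma~\ref{lem:force}, the rule accepts one candidate, whose supporters have measure $jg_j$ within $S_j$. Raise their labels by one. The measure of the voters with label at least $j$ grows by $jg_j=(x-jh')^+-(x-jh)^+$, so the new profile is $h'$. In total, the first phase forces $K-L$ acceptances.

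\medskip\noindent\emph{Second phase.}
The profile is now $1$, and we no longer change the labels. For $t\in[L]$, the set $R_t$ of voters with label below $t$ has measure $t$. For $t=1,\dots,L$ in turn, apply Lemma~\ref{lem:force} with $S_t=R_t$ and all other sets empty. Its hypothesis holds: before step $t$, a voter with label $a<t$ has gained a representative only in steps $a+1,\dots,t-1$, so her utility is at most $t-1$. This forces $L$ further acceptances, and $K$ in all.
\end{proof}

\subsection{Core+}

In the proof of Theorem~\ref{thm:upper} we could ignore voters with utility at least $\lfloor x\rfloor$, since they never belong to a blocking group. Under core+ such voters still matter, and the threshold is higher.

\begin{theorem}\label{thm:plus}
For each $k$, some online rule satisfies $\alpha$-core+ if and only if $\alpha>\aplus(k)$. In that case HBR with unit weights does so, in polynomial time.
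\end{theorem}
\begin{proof}
We use the classical Adams--Bashforth coefficients
\[
\nu_s=\int_0^1\binom{\theta+s-1}{s}\,d\theta\qquad(s=0,1,2,\dots),
\]
which begin $1,\frac12,\frac5{12},\frac38$. They are positive and rational. They are nonincreasing, because consecutive integrands have ratio $(\theta+s)/(s+1)\le1$. Since $\sum_{s=0}^k\binom{\theta+s-1}{s}=\binom{\theta+k}{k}=\prod_{j=1}^k(1+\theta/j)$, the number $x_+=\nu_0+\dots+\nu_k$ equals $k/\aplus(k)$. Moreover,
\[
\sum_{s\ge0}\nu_sy^s=\int_0^1(1-y)^{-\theta}\,d\theta=\frac{y}{(1-y)\ln\frac1{1-y}} .
\]
Multiplying by $\ln\frac1{1-y}=\sum_{j\ge1}y^j/j$ and comparing coefficients, we get
\begin{equation}\label{eq:conv}
\sum_{j=1}^a\frac{\nu_{a-j}}{j}=1\qquad\text{for every }a\ge1 .
\end{equation}

Let $\alpha>\aplus(k)$, that is, $x<x_+$. Run HBR with price $q$ and unit weights. By Lemma~\ref{lem:cert}, we only need to show that it accepts at most $k$ candidates. Suppose otherwise, and let $d_0,\dots,d_k$ be the first $k+1$ accepted candidates. Multiply each payment for $d_s$ by $\nu_{k-s}$. The weighted payments add up to $qx_+$. Now consider a point that sponsors $d_{s_1},\dots,d_{s_a}$, where $s_1<\dots<s_a\le k$. Since $k-s_j\ge a-j$, its weighted payments add up to
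\[
\sum_{j=1}^a\frac{\nu_{k-s_j}}{j}\le\sum_{j=1}^a\frac{\nu_{a-j}}{j}\le1 .
\]
Hence $qx_+\le n=qx$, a contradiction.

For the converse, we may assume $x=x_+$. Split the electorate into groups $G_0,\dots,G_k$ of measures $\nu_0,\dots,\nu_k$. Present $d_0,\dots,d_k$ in this order, where $d_s$ is approved by $G_0\cup\dots\cup G_s$. Some candidate must be rejected; stop at the first such $d_s$. For $j\le s$, the voters in $G_j$ end with utility $s-j$. Conditions (P1) and (P2) imply $r_i\ge1/(u_i(W)+1)$. By \eqref{eq:conv},
\[
\sum_{i\in N(d_s)}r_i\ \ge\ q\sum_{j=0}^s\frac{\nu_j}{s+1-j}=q ,
\]
so (P3) fails.
\end{proof}

\subsection{Guarantees That Do Not Depend on $k$}

The factor may also depend on the size of the claim. Let $0<\alpha_1\le\alpha_2\le\cdots$. We define the \emph{$(\alpha_\ell)$-core} and \emph{$(\alpha_\ell)$-EJR} as before, except that a group needs $\alpha_\ell\,\ell n/k$ voters to claim $\ell$ candidates.

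\begin{theorem}\label{thm:kraft}
The $(\alpha_\ell)$-core can be satisfied online for all committee sizes if and only if $\sum_{\ell\ge1}\frac1{\ell\alpha_\ell}\le1$. The same holds for $(\alpha_\ell)$-EJR.
\end{theorem}
\begin{proof}
If the sum is at most $1$, run HBR with price $n/k$ and $b_j=1/\alpha_j$. It accepts at most $k$ candidates by Lemma~\ref{lem:count}, and no group blocks by Lemma~\ref{lem:cert}.

For the converse we adapt the construction of \citet{do}. Suppose that $\sum_{\ell\le L}1/(\ell\alpha_\ell)>1$. After increasing $\alpha_1,\dots,\alpha_L$ slightly, we may assume they are rational. Choose $k$ so that the numbers $k_\ell=k/(\ell\alpha_\ell)$, $\ell\in[L]$, are integers, and let $n$ be a multiple of all of them. In round $\ell\in[L]$, split the voters into $k_\ell$ equal groups. For each group, present up to $\ell$ candidates approved by exactly that group, until one is accepted. Every voter enters round $\ell$ with utility $\ell-1$, so rejecting all $\ell$ violates $(\alpha_\ell)$-EJR if the adversary then stops. The rule must therefore accept $\sum_\ell k_\ell>k$ candidates.
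\end{proof}

For instance, $\alpha_\ell=2\H(\ell)^2$ is achievable, because $\frac1{\ell\H(\ell)^2}\le\frac1{\H(\ell-1)}-\frac1{\H(\ell)}$ for $\ell\ge2$.

\section{Extended Justified Representation}\label{sec:ejr}

We now return to the axiom studied by \citet{do}. We determine its exact threshold, compare it with the previous two, and show that randomization does not change it by much.

\subsection{The Exact Threshold}\label{sec:ejrexact}

Call a list of integers $1\le\lambda_1\le\dots\le\lambda_s\le x$ \emph{$x$-admissible} if $\lambda_1+\dots+\lambda_t\le\lambda_tx$ for every $t\in[s]$. Let $F(x)$ be the greatest length of such a list. It is computed by always appending the smallest possible entry: by induction, the $t$-th entry of this greedy list is at most the $t$-th entry of any admissible list. Define
\[
\aejr(k)=\frac{k}{\min\{x:F(x)\ge k+1\}} .
\]
The minimum exists and is rational. Indeed, each list is admissible exactly for $x$ in a closed half-line with a rational endpoint, and only finitely many lists are admissible for a given $x$.

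\begin{theorem}\label{thm:ejr}
For each $k$, if $\alpha>\aejr(k)$, then a polynomial-time online rule satisfies $\alpha$-EJR+. If $\alpha\le\aejr(k)$, then no online rule satisfies $\alpha$-EJR.
\end{theorem}
\begin{proof}
Let $\alpha>\aejr(k)$, so that $F(x)\le k$. We run the Online Greedy Cohesive algorithm of \citet{do} with $\alpha$ in place of $\H(k)$. That is, we accept $c$ if, for some integer $\ell\ge1$, at least $\ell q$ voters in $N(c)$ currently have utility below $\ell$. This is tested by counting, for each $\ell\le x$. Utilities never decrease, so no rejected candidate can witness a violation of $\alpha$-EJR+.

For each accepted $c$, fix such a value $\ell_c\le x$ and let $S_c$ be the corresponding group. Fix $\ell$, and consider the accepted candidates with $\ell_c\le\ell$. A voter belongs to at most $\ell$ of their groups, since each time her utility is below $\ell$ and then increases. Hence $q\sum_{c:\,\ell_c\le\ell}\ell_c\le\ell n$. It follows that the numbers $\ell_c$, once sorted, form an $x$-admissible list. So at most $k$ candidates are accepted.

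For the converse, assume $\alpha=\aejr(k)$ and take an $x$-admissible list of length $k+1$. Let $\sigma_t=\lambda_1+\dots+\lambda_t$, with $\sigma_0=0$. Let $R_t\subseteq[0,x)$ be the interval $[\sigma_{t-1},\sigma_t)$ reduced modulo $x$. It has measure $\lambda_t$, because $\lambda_t\le x$. Since $\sigma_t\le\lambda_tx$, each voter belongs to at most $\lambda_t$ of the sets $R_1,\dots,R_t$. Thus a voter in $R_t$ belongs to at most $\lambda_t-1$ earlier sets. We can therefore apply the last part of Lemma~\ref{lem:force} to $R_1,\dots,R_{k+1}$ in turn, which forces $k+1$ acceptances.
\end{proof}

\subsection{Comparing the Thresholds}

\begin{proposition}\label{prop:compare}
For every $k$,
\[
\acore(k)-\frac{\acore(k)^2}{k}\ \le\ \aejr(k)\ \le\ \acore(k)\ \le\ \aplus(k)\ <\ \H(k).
\]
As $k\to\infty$, we have $\acore(k)=\ln k-\ln\ln k+\gamma+o(1)$ and $\aplus(k)=\ln k+\gamma-1+o(1)$.
\end{proposition}
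\begin{proof}
The two middle inequalities follow from our theorems and the implications between the axioms. For the last one, apply Chebyshev's sum inequality to \eqref{eq:conv} with $a=k+1$, where $\nu_{a-j}$ is nondecreasing in $j$ and $1/j$ is decreasing. This gives $1\le x_+\H(k+1)/(k+1)$, and so $\aplus(k)\le k\H(k+1)/(k+1)<\H(k)$.

For the first inequality, let $y\ge1$ and $L=\lfloor y\rfloor$. Build a $y$-admissible list by appending as many copies of $\ell$ as possible, for $\ell=1,\dots,L$. Let $\tau_\ell$ be its sum after stage $\ell$, with $\tau_0=0$. Then $\tau_\ell+\ell>\ell y$, so
\[
F(y)\ge\sum_{\ell=1}^L\frac{\tau_\ell-\tau_{\ell-1}}{\ell}=\sum_{\ell=1}^{L-1}\frac{\tau_\ell}{\ell(\ell+1)}+\frac{\tau_L}{L}>(y-1)\H(L).
\]
Now let $x=k/\acore(k)$. By \eqref{eq:equiv} we get $F(x+1)\ge k+1$, and hence $\aejr(k)\ge k/(x+1)\ge k/x-k/x^2$, as required.

This $x$ is the least number with $x\H(\lfloor x\rfloor)\ge k+1$. The function $y\mapsto y\H(\lfloor y\rfloor)$ is continuous except for jumps of size $1$, so $x\H(\lfloor x\rfloor)\le k+2$. Thus
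\[
\acore(k)=\H(\lfloor x\rfloor)\big(1+O(1/k)\big)=\ln k-\ln\acore(k)+\gamma+o(1).
\]
This implies $\acore(k)\sim\ln k$, and substituting back gives the first estimate.

Finally, $\prod_{j=1}^k(1+\theta/j)=k^\theta(1+O(1/k))/\Gamma(1+\theta)$ uniformly on $[0,1]$, and $1/\Gamma(2-s)=1+(1-\gamma)s+O(s^2)$. Substituting $\theta=1-s$ in \eqref{eq:aplus}, we obtain
\[
\frac1{\aplus(k)}=\frac1{\ln k}+\frac{1-\gamma}{\ln^2k}+O\Big(\frac1{\ln^3k}\Big),
\]
which gives the second estimate.
\end{proof}

\subsection{Randomized Rules}\label{sec:random}

The adversaries above react to the decisions of the rule. One might hope that a randomized rule does much better on an election that is fixed in advance, especially if it is allowed to fail with some probability. This is not so. We have not optimized the constant in the next theorem.

\begin{theorem}\label{thm:random}
Let $1\le\alpha\le\acore(k)-13$ and $n=\lfloor k/\alpha\rfloor$. For every randomized online rule, there is an election with $n$ voters on which the rule satisfies $\alpha$-EJR with probability at most $2e^{-\sqrt n}$.
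\end{theorem}
\begin{proof}
An integer $L$ attaining the maximum in \eqref{eq:acore} satisfies $L\le n$ and $\H(L)>\acore(k)$. Hence $n\ge\H(n)>\alpha+13$, and
\begin{equation}\label{eq:room}
n\big(\H(n)-12\big)>n(\alpha+1)>(n+1)\alpha>k .
\end{equation}
Note also that $q\le1$. By averaging \citep{yao}, it suffices to find a distribution over elections on which every deterministic rule succeeds with probability at most $2e^{-\sqrt n}$.

The election has rounds $\ell=1,\dots,n$, with sets of active voters $N=V_1\supseteq V_2\supseteq\cdots$. In round $\ell$, for each $\ell$-element set $S\subseteq V_\ell$, we present $\ell$ candidates approved by exactly $S$. After the round, each voter in $V_\ell$ \emph{retires} independently with probability $\rho_\ell=1/\sqrt{\ell n}$, and the others form $V_{\ell+1}$. At the end we add candidates approved by nobody, so that $m=n2^n+k$.

Fix a deterministic rule. For $i\in V_\ell$, let $\delta_{i\ell}=(\ell-u)^+$, where $u$ is the utility of $i$ at the end of round $\ell$. These numbers are determined by $V_1,\dots,V_\ell$. Let $w_\ell=\sqrt n/(\sqrt\ell\,(\ell+1))$, so that $\rho_\ell w_\ell=1/(\ell(\ell+1))$, and put
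\[
X=\sum_{\ell=1}^n\ \sum_{i\in V_\ell\setminus V_{\ell+1}}w_\ell\,\delta_{i\ell},\qquad
Y=\sum_{\ell=1}^n\sum_{i\in V_\ell}\frac{\delta_{i\ell}}{\ell(\ell+1)},\qquad
Z=\sum_{\ell=1}^n\frac{n-|V_\ell|}{\ell+1}.
\]
We establish four facts about these variables.

\medskip\noindent\emph{(a) Always $Y+Z>11n$.}
Let $U_\ell$ be the total utility after round $\ell$, with $U_0=0$. Each acceptance in round $\ell$ adds $\ell$ to it, and $U_\ell\ge\ell|V_\ell|-\sum_{i\in V_\ell}\delta_{i\ell}$. Therefore
\[
k\ge\sum_{\ell=1}^n\frac{U_\ell-U_{\ell-1}}\ell\ge\sum_{\ell=1}^n\frac{U_\ell}{\ell(\ell+1)}\ge n\big(\H(n)-1\big)-Y-Z ,
\]
and the claim follows from \eqref{eq:room}.

\medskip\noindent\emph{(b) If the committee $W$ satisfies $\alpha$-EJR, then $X\le2n$.}
For each $j\in[n]$, fewer than $j$ voters in $V_j$ have $u_i(W)<j$, since any $j$ of them would witness a violation. If $i$ retires after round $\ell$, her utility no longer changes, so $\delta_{i\ell}$ is the number of integers $j$ with $u_i(W)<j\le\ell$. For each such $j$ we have $i\in V_j$ and $w_\ell\le w_j$. Hence $X\le\sum_{j=1}^njw_j\le\sqrt n\sum_{j=1}^nj^{-1/2}\le2n$.

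\medskip\noindent\emph{(c) $\Pr[Z\ge5n]\le e^{-\sqrt n}$.}
The variable $Z$ is a sum of $n$ independent terms in $[0,\H(n)]$, one for each voter. A voter is outside $V_\ell$ with probability at most $\sum_{j<\ell}\rho_j\le2\sqrt{\ell/n}$. So each term has mean at most $\sum_{\ell\le n}2\sqrt{\ell/n}/(\ell+1)\le4$. By the inequality of \citet{hoeffding}, $\Pr[Z\ge5n]\le\exp(-2n/\H(n)^2)$. As $\H(n)>14$, we have $n>e^{13}$ and thus $\H(n)^2\le2\sqrt n$.

\medskip\noindent\emph{(d) $\Pr[Y/2-X\ge n]\le e^{-\sqrt n}$.}
Condition on $V_1,\dots,V_\ell$ and let $i\in V_\ell$. The number $\xi=w_\ell\delta_{i\ell}/\sqrt n$ lies in $[0,1]$, so $1-e^{-\xi}\ge\xi/2$. If $B$ is the indicator that $i$ retires after round $\ell$, then
\[
\mathbb E\big[e^{-\xi B}\big]=1-\rho_\ell(1-e^{-\xi})\le e^{-\rho_\ell\xi/2}=\exp\Big(-\frac{\delta_{i\ell}}{2\sqrt n\,\ell(\ell+1)}\Big).
\]
Multiplying over the voters and conditioning round by round, we get $\mathbb E[\exp((Y/2-X)/\sqrt n)]\le1$. The claim follows from Markov's inequality.

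\medskip
If $W$ satisfies $\alpha$-EJR and $Z<5n$, then $Y>6n$ by (a) and $X\le2n$ by (b), so $Y/2-X>n$. By (c) and (d), the rule succeeds with probability at most $2e^{-\sqrt n}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Irrevocable decisions hurt the core hardly more than they hurt EJR. For EJR, EJR+, the core and core+, we have found the exact set of factors that an online rule can guarantee for each committee size, and each of these factors is attained in polynomial time. For an axiom that lies between EJR and the core, such as full justified representation \citep{pps}, Proposition~\ref{prop:compare} determines the threshold up to $O(\ln^2k/k)$.

Our thresholds are worst-case over the number of voters and the order of arrival. We do not know whether a constant factor can be achieved with high probability when the order is uniformly random. For randomized rules that may fail, we have determined the best factors for EJR and the core only up to an additive constant.

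\end{document}
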